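\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Right ideals of free, surface and Fuchsian groups]{Number of right ideals in the algebras of free, surface and Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We count the right ideals of codimension $n$ in the group algebra over $\F_q$ of the fundamental group of any surface of finite type. For a free group of any rank, the answer enumerates indecomposable tuples of permutations by inversions. For a closed surface, it is a polynomial in $q$ (depending on the parity of $q$ in the nonorientable case), given by a quotient of two sums over partitions. For every finitely generated Fuchsian group, it is a polynomial on residue classes, in all characteristics.

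\section{Introduction}

Bacher and Reutenauer \cite{BR} counted the right ideals of codimension $n$ in the algebra over $\F_q$ of the free group $F_2$. Up to powers of $q$ and $q-1$, their number is the inversion enumerator of the indecomposable permutations of $n+1$ letters. It is thus a $q$-analogue of the number of subgroups of index $n$, computed by Hall \cite{H}. Their paper ends by asking for an extension to more generators. Kassel and Reutenauer \cite{KR} then treated $\mathbb Z^2$, as well as codimension two for $F_3$. They conjectured a formula in codimension two for every free group, and a $q$-analogue of Hall's numbers in every codimension.

The groups $F_2$ and $\mathbb Z^2$ are the fundamental groups of the punctured torus and of the closed torus. We solve the problem for all surfaces of finite type, and for submodules of free modules of any rank. Theorem \ref{free} deals with free groups. It answers the question of \cite{BR} and proves both conjectures of \cite{KR}. Its proof is short: the count is a linear version of Hall's recursion, close to the computations of Mozgovoy and Reineke \cite{MR}, and the cells are built as in \cite{R,BR}.

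Our main result is Theorem \ref{closed}, on closed surfaces. In genus at least two, the scheme of ideals is in general singular \cite{BGV}. Moreover, the Hall algebra method of \cite{MR0,MR,Ko} requires $\Ext^2$ to vanish, and here it does not. We keep the M\"obius function used in these papers, and show that Poincar\'e duality turns the contribution of $\Ext^2$ into a closed recursion. Its solution has the shape of the formulas of Hua \cite{Hu} and Hausel \cite{Ha} for quivers. It also counts the irreducible representations of surface groups in every dimension (Corollary \ref{irr}). In genus at least two, the earlier computations known to us stop at dimension three \cite{BH}; see also the survey \cite{Za}.

Finally, Theorem \ref{fuchs} allows torsion, even of order divisible by the characteristic. The additional tool is a variant of the multiplicative preprojective algebras of Crawley-Boevey and Shaw \cite{CS}.

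\section{Main results}\label{main}

Let $k=\F_q$ and $G_n=GL_n(k)$. Given a finitely generated group $\Gamma$, we denote by $R_{m,n}$ the number of submodules of codimension $n$ in the free right module $k[\Gamma]^m$. Thus $R_{1,n}$ counts right ideals. Inversion in $\Gamma$ exchanges the two sides, and we use left modules except in Section \ref{cells}. Note that $R_{m,n}$ is also the number of isomorphism classes of pairs $(M,w)$, where $M$ is a module of dimension $n$ generated by the entries of $w\in M^m$. Such pairs have no nontrivial automorphism.

\subsection{Free groups}
For $g\geq2$, let $T_n$ be the set of tuples $\theta=(\theta_1,\dots,\theta_{g-1})$ of elements of $S_{n+1}$ such that $\theta_2,\dots,\theta_{g-1}$ fix $1$. We call $\theta$ \emph{indecomposable} if none of the sets $\{1,\dots,i\}$, $1\leq i\leq n$, is stable under all $\theta_j$. Tuples of permutations were first related to subgroups of free groups by Dress and Franz \cite{DF}. We write $\inv(\theta)$ for the total number of inversions of the $\theta_j$, and we set
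$$P_n(q)=\sum_{\theta\in T_n\text{ indecomposable}}q^{\inv(\theta)},\qquad F(t)=\sum_{n\geq0}([n]!)^{g-1}t^n,$$
where $[n]=1+q+\dots+q^{n-1}$ and $[n]!=[1][2]\cdots[n]$.

\begin{theorem}\label{free}
Let $\Gamma=F_g$ with $g\geq2$, and let $n\geq1$.

(i) The number of right ideals of codimension $n$ in $\F_q[F_g]$ is
$$(q-1)^{(g-1)n+1}\,q^{(g-1)\binom n2-1}\,P_n(q).$$

(ii) More generally, $R_{m,n}$ is $(q-1)^{(g-1)n}q^{(g-1)\binom n2}$ times the coefficient of $t^n$ in $F(q^mt)/F(t)$.

(iii) Over any field $K$, the right ideals of codimension $n$ in $K[F_g]$ are partitioned into cells $(K^*)^{(g-1)n+1}\times K^{d(H)}$ indexed by the subgroups $H$ of index $n$, with
$\sum_Hq^{d(H)}=q^{(g-1)\binom n2-1}P_n(q)$.
\end{theorem}

For $g=2$, assertion (i) is the main theorem of \cite{BR}. For $n=2$, it gives $q^{g-1}(q-1)^{2g-1}((q+1)^g-1)$. By (iii), $P_n(1)$ is the number of subgroups of index $n$. These last two facts are the conjectures of \cite{KR}. The proof of (ii) is also valid for $g=0,1$, so that all surfaces of finite type which are not closed are covered.

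\subsection{Closed surfaces}
Let $\Sigma$ be a closed connected surface with Euler characteristic $-\kappa$. For a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ with hook lengths $h(x)$, we set
$$\mathcal H_\lambda(q)=q^{-\sum_i(i-1)\lambda_i}\prod_{x\in\lambda}(q^{h(x)}-1),\qquad W_\kappa(q,t)=\sum_\lambda\mathcal H_\lambda(q)^\kappa\,t^{|\lambda|}.$$
Define $\Phi_d$ by $\sum_{d\mid e}d\,\Phi_d=q^e-1$ for all $e\geq1$. If $\Sigma$ is orientable, let $\Psi_d=\Phi_d$. Otherwise, let $\Psi_1=\gcd(2,q-1)$, let $\Psi_d=0$ for odd $d>1$, and define the remaining $\Psi_d$ by
$$\Psi_1+\sum_{d\mid e,\ e/d\text{ odd}}2d\,\Psi_{2d}=q^e+1.$$
We introduce the series
$$H(t)=\prod_{d\geq1}W_\kappa(q^d,t^d)^{\Psi_d}\;W_{2\kappa}(q^d,t^{2d})^{(\Phi_d-\Psi_d)/2}$$
and, for a sequence $\alpha_0=1,\alpha_1,\alpha_2,\dots$, the series
$$D_m(t)=\sum_\lambda q^{-m\lambda_1}\,t^{|\lambda|}\prod_{i\geq1}q^{-\kappa\binom{\lambda_i}2}\alpha_{\lambda_i-\lambda_{i+1}}.$$
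The coefficient of $t^n$ in $D_0$ is $q^{-\kappa\binom n2}\alpha_n$ plus a polynomial in $\alpha_1,\dots,\alpha_{n-1}$. Hence exactly one sequence satisfies $D_0(t)=1/H(t)$, and we choose this one.

\begin{theorem}\label{closed}
For $\Gamma=\pi_1(\Sigma)$ and every prime power $q$, we have
$$\sum_{n\geq0}q^{-mn-\kappa\binom n2}R_{m,n}\,t^n=\frac{D_m(t)}{D_0(t)}.$$
If $\Sigma$ is orientable, $R_{m,n}$ is a polynomial in $q$. Otherwise it is given by one polynomial for odd $q$ and by one for even $q$.
\end{theorem}

\begin{corollary}\label{irr}
The numbers $A_n(q)$ of isomorphism classes of absolutely irreducible representations of $\pi_1(\Sigma)$ of dimension $n$ over $\F_q$ satisfy
$$\sum_{l,n\geq1}\frac{A_n(q^l)}{l(1-q^l)}\,t^{ln}=\log\sum_{n\geq0}\alpha_nt^n.$$
They are polynomials in $q$ in the same sense, and so are the numbers of isomorphism classes of semisimple representations of dimension $n$.
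\end{corollary}

\subsection{Fuchsian groups}
Every finitely generated Fuchsian group has generators $a_1,b_1,\dots,a_\gamma,b_\gamma,x_1,\dots,x_s,y_1,\dots,y_\beta$ with defining relations
\begin{equation}\label{pres}
x_1^{N_1}=\dots=x_s^{N_s}=[a_1,b_1]\cdots[a_\gamma,b_\gamma]\,x_1\cdots x_s\,y_1\cdots y_\beta=1.
\end{equation}

\begin{theorem}\label{fuchs}
Let $\Gamma$ be any group with presentation (\ref{pres}), and let $N$ be the least common multiple of the $N_j$. On the prime powers $q$ in any residue class modulo $N$, coprime to $N$ or not, $R_{m,n}$ is a polynomial in $q$.
\end{theorem}

Residue classes cannot be avoided: for $PSL_2(\mathbb Z)$ we have $R_{1,1}=\gcd(6,q-1)$.

\section{Indecomposable tuples}\label{tuples}

We prove assertions (i) and (ii) of Theorem \ref{free}. There are $|G_n|^gq^{mn}$ pairs formed by an action of $F_g$ on $k^n$ and an element $w$ of $(k^n)^m$. We sort them by the submodule $U$ generated by $w$. There are $|G_n|/(|G_i||G_{n-i}|q^{i(n-i)})$ subspaces $U$ of dimension $i$. Each carries $|G_i|R_{m,i}$ actions with a generating tuple. Each generator of $F_g$ then extends to $k^n$ in $|G_{n-i}|q^{i(n-i)}$ ways. Therefore
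$$q^{mn}|G_n|^{g-1}=\sum_{i=0}^nR_{m,i}\left(|G_{n-i}|\,q^{i(n-i)}\right)^{g-1}.$$
Substituting $|G_n|=q^{\binom n2}(q-1)^n[n]!$ and $\binom n2=\binom i2+\binom{n-i}2+i(n-i)$ gives (ii).

The inversion enumerator of $T_n$ is $[n+1]\,([n]!)^{g-1}$. Given $\theta\in T_n$, let $i\geq0$ be minimal such that $\{1,\dots,i+1\}$ is stable under all $\theta_j$. Then $\theta$ splits into an indecomposable element of $T_i$ and an arbitrary element of $S_{n-i}^{g-1}$, and inversions add up. This shows
$$F(t)\sum_{n\geq0}P_n(q)t^n=\sum_{n\geq0}[n+1]\,([n]!)^{g-1}t^n=\frac{qF(qt)-F(t)}{q-1}.$$
For $n\geq1$, the coefficient of $t^n$ in $F(qt)/F(t)$ is thus $\frac{q-1}qP_n(q)$, and (i) follows from (ii).

\section{Cells and subgroups}\label{cells}

We prove assertion (iii) of Theorem \ref{free}. Let $X$ be a basis of $F_g$. We order the free monoid $X^*$ by length and then alphabetically. This is a well-order compatible with concatenation. The inverse of an automorphism of a finite-dimensional space is a polynomial in it. Hence our ideals correspond to the right ideals $I$ of codimension $n$ in $K\langle X\rangle$ such that every letter acts bijectively on the quotient.

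Let $P$ be the set of words which are not congruent modulo $I$ to a combination of smaller words. It is prefix-closed, and it is a basis of the quotient. Put $C_x=Px\setminus P$ for $x\in X$. Each $c\in C_x$ satisfies a congruence $c\equiv\sum_{p\in P,\,p<c}\xi_{c,p}\,p$.

Conversely, a prefix-closed set $P$ of $n$ words and arbitrary scalars $\xi_{c,p}$ define a right action of $X^*$ on $K^P$, generated by the empty word. A word outside $P$ has a prefix in some $C_x$, hence is congruent to a combination of smaller words. So the resulting ideal gives back $P$ and the $\xi_{c,p}$.

The letter $x$ acts bijectively if and only if the square matrix $(\xi_{c,p})$ with rows in $C_x$ and columns in $P\setminus Px$ is invertible. The allowed supports of its rows increase with $c$, so we can apply Gaussian elimination as in Haglund's theorem (\cite{Hg}, \cite[Section 4]{BR}). Take the rows in increasing order. Each is uniquely the sum of a combination of the preceding rows and of a nonzero vector vanishing in the preceding pivot columns. The last nonzero position of this vector is the new pivot $f_x(c)<c$.

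We get a bijection $f_x:C_x\to P\setminus Px$. Once $f_x$ is fixed, each row depends on one nonzero parameter and on a number of free parameters which is independent of $K$. The $\xi_{c,p}$ with $p\in Px$ are free as well. Since $\sum_x|C_x|=gn-(n-1)$, the data $(P,(f_x))$ index cells $(K^*)^{(g-1)n+1}\times K^d$.

Such data define a transitive action of $F_g$ on $P$: the letter $x$ sends $p$ to $px$ if $px\in P$, and to $f_x(px)$ otherwise. Let $H$ be the stabilizer of the empty word. Then $P$ consists of the smallest words of $X^*$ in the cosets of $H$, and $f_x(c)$ represents $Hc$. The same rule produces admissible data from any subgroup of index $n$. The cells are thus indexed by these subgroups. Comparing with (i) for all $q$ gives the formula for $\sum_Hq^{d(H)}$.\hfill$\Box$

\section{The M\"obius function of a module}

Let $\Lambda$ be a finitely generated $k$-algebra. Modules other than $\mathcal P$ below and its submodules are finite-dimensional, and sums over modules run over isomorphism classes. For a simple module $S$, let $Q_S$ be the cardinality of the field $\End(S)$. We set
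$$\mu(M)=\prod_S(-1)^{u_S}Q_S^{\binom{u_S}2}\quad\text{if }M\simeq\bigoplus_SS^{u_S},$$
and $\mu(M)=0$ if $M$ is not semisimple. By the $q$-binomial theorem, applied to the largest semisimple quotient of $M$, we have
\begin{equation}\label{mob}
\sum_{L\subset M}\mu(M/L)=0\qquad\text{for }M\neq0,
\end{equation}
the sum being over all submodules. Thus $\mu$ is the M\"obius function of submodule lattices, as in \cite{MR0,MR}.

We assume that every module has a \emph{type} $d(M)\in\mathbb N^I$, with $I$ finite. Types are additive in short exact sequences, and $\dim M$ is a linear function of $d(M)$. We define
$$h_d=\sum_{d(M)=d}\frac1{|\Aut M|},\qquad\alpha_d=\sum_{d(M)=d}\frac{\mu(M)}{|\Aut M|},$$
$$J_{v,d}=\sum_{d(M)=d}\frac1{|\Aut M|}\sum_{L\subset M,\ d(M/L)=v}\mu(M/L).$$
Then
\begin{equation}\label{bound}
J_{0,d}=h_d,\qquad J_{d,d}=\alpha_d,\qquad\sum_vJ_{v,d}=0\quad\text{for }d\neq0.
\end{equation}

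Let $\mathcal P$ be a module such that $|\Hom(\mathcal P,M)|=q^{\ell(d(M))}$ for a linear form $\ell$. By M\"obius inversion, there are $\sum_{L\subset M}\mu(M/L)q^{\ell(d(L))}$ surjections from $\mathcal P$ onto $M$. The number of submodules of $\mathcal P$ with quotient of type $d$ is therefore
\begin{equation}\label{quot}
\sum_vq^{\ell(d-v)}J_{v,d}.
\end{equation}

\begin{lemma}\label{hom}
For every module $M$ and every type $v$,
$$\sum_{d(V)=v}\frac{\mu(V)}{|\Aut V|}\,|\Hom(M,V)|=\sum_{L\subset M}\mu(M/L)\,\alpha_{v-d(M/L)},$$
where $\alpha_d=0$ for $d\notin\mathbb N^I$.
\end{lemma}

\begin{proof}
We sort homomorphisms by their kernel $L$ and put $Y=M/L$. Only semisimple $V$ contribute, so we may assume that $Y$ is semisimple and that $V=Y\oplus Z$. The group $\Aut V$ acts transitively on the injections $Y\to V$, with stabilizers of order $|\Aut Z|\,|\Hom(Z,Y)|$. The identity $\binom{a+b}2=\binom a2+\binom b2+ab$ gives $\mu(V)=\mu(Y)\mu(Z)|\Hom(Z,Y)|$. These injections thus contribute $\mu(Y)\mu(Z)/|\Aut Z|$, and it remains to sum over $Z$.
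\end{proof}

\section{A recursion from duality}

Suppose now that there are an integral bilinear form $\langle\ ,\ \rangle$ on types and a type-preserving autoequivalence $V\mapsto V^\omega$ such that, for all $V$ and $M$,
\begin{equation}\label{dual}
\dim\Ext^1(V,M)-\dim\Hom(V,M)=\langle d(V),d(M)\rangle+\dim\Hom(M,V^\omega).
\end{equation}

\begin{lemma}\label{rec}
For $v\leq d$ (componentwise), we have
$$J_{v,d}=q^{\langle v,d-v\rangle}\sum_{y\leq v}\alpha_{v-y}\,J_{y,d-v}.$$
Consequently, $J_{v,d}$ is a polynomial in the $h_{d'}$, $d'\leq d$, with coefficients in $\mathbb Z[q,q^{-1}]$, which depends only on $v$, $d$ and the bilinear form.
\end{lemma}

\begin{proof}
Riedtmann's formula \cite{Ri} states that
$$\sum_E\frac{|\{L\subset E:\ L\simeq M,\ E/L\simeq V\}|}{|\Aut E|}=\frac{|\Ext^1(V,M)|}{|\Hom(V,M)|\,|\Aut V|\,|\Aut M|}.$$
Together with (\ref{dual}), it gives
$$J_{v,d}=q^{\langle v,d-v\rangle}\sum_{d(M)=d-v}\frac1{|\Aut M|}\sum_{d(V)=v}\frac{\mu(V)}{|\Aut V|}\,|\Hom(M,V^\omega)|.$$
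The autoequivalence permutes the modules of type $v$ and preserves $\mu(V)$ and $|\Aut V|$, so it can be dropped. Lemma \ref{hom} then yields the recursion.

The last assertion follows by induction on $d$. Use the recursion for $v\neq0,d$, and then (\ref{bound}) for $v=0$ and $v=d$.
\end{proof}

We say that a function on a set of prime powers is \emph{rational} if it is given by an element of $\mathbb C(q)$ without pole on this set. A rational function with integer values is given by a polynomial with rational coefficients. This is clear if the set is finite. Otherwise the function lies in $\mathbb Q(q)$, and its difference with its polynomial part has bounded denominators and tends to zero, hence vanishes.

\section{Proof of Theorem \ref{closed}}\label{surf}

We take $\Lambda=k[\Gamma]$ and $d(M)=\dim M$. Let $\omega$ be the orientation character and $V^\omega=V\otimes\omega$. Consider the local system $\mathcal W=\Hom_k(V,M)$ on $\Sigma$. Its cohomology groups in degrees $0$ and $1$ are $\Hom(V,M)$ and $\Ext^1(V,M)$. By Poincar\'e duality, $H^2(\Sigma,\mathcal W)$ is dual to $\Hom(M,V^\omega)$. The Euler characteristic of $\mathcal W$ is $-\kappa\dim V\dim M$. Hence (\ref{dual}) holds with $\langle v,n\rangle=\kappa vn$.

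Next we recall the computation of $h_n=|\Hom(\Gamma,G_n)|/|G_n|$, which can be found in \cite{HR} and, for nonorientable surfaces and odd $q$, in \cite{LR}. The formulas of Frobenius and Schur give
$$h_n=\sum_\chi\left(\frac{|G_n|}{\chi(1)}\right)^\kappa.$$
The sum is over all irreducible characters of $G_n$ if $\Sigma$ is orientable. Otherwise it is over the real-valued ones, which all have Schur index one \cite{Ze}.

We identify characters of $\F_{q^e}^*$ with characters of $\F_{q^d}^*$, for $e\mid d$, through the norm. The map $\xi\mapsto\xi^q$ then has $\Phi_d$ orbits $\varphi$ of size $d$. By Green's theorem (\cite{Gr}, \cite[Chapter IV]{Mac}), the irreducible characters of $G_n$ are indexed by the families of partitions $\lambda(\varphi)$ with $\sum_\varphi|\varphi|\,|\lambda(\varphi)|=n$, and
\begin{equation}\label{deg}
\frac{|G_n|}{\chi(1)}=q^{\binom n2}\prod_\varphi\mathcal H_{\lambda(\varphi)}(q^{|\varphi|}).
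\end{equation}
Complex conjugation replaces $\varphi$ by $\varphi^{-1}$. Counting the solutions of $\xi^{q^e+1}=1$ shows that, in the nonorientable case, $\Psi_d$ is the number of orbits of size $d$ with $\varphi=\varphi^{-1}$. In both cases we obtain $\sum_nq^{-\kappa\binom n2}h_nt^n=H(t)$.

Put $J_v(t)=\sum_nq^{-\kappa\binom n2}J_{v,n}t^n$, so that $J_0=H$. Lemma \ref{rec} becomes
$$J_v(t)=q^{-\kappa\binom v2}\,t^v\sum_{y=0}^v\alpha_{v-y}J_y(t).$$
We substitute this identity into itself in all terms with $y>0$. The process converges $t$-adically and yields
$$J_v(t)=H(t)\sum_{\lambda:\ \lambda_1=v}t^{|\lambda|}\prod_{i\geq1}q^{-\kappa\binom{\lambda_i}2}\alpha_{\lambda_i-\lambda_{i+1}}.$$
By (\ref{bound}) we have $\sum_vJ_v(t)=1$, that is, $HD_0=1$. So the numbers $\alpha_n$ are those of Section \ref{main}. Formula (\ref{quot}) for $\mathcal P=\Lambda^m$ gives
$$\sum_nq^{-mn-\kappa\binom n2}R_{m,n}t^n=\sum_vq^{-mv}J_v(t)=H(t)D_m(t).$$
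The coefficients of $H$ are rational in $q$, once the parity of $q$ is fixed in the nonorientable case. The integers $R_{m,n}$ are thus rational, hence polynomial.\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{irr}]
We argue as in \cite{MR0,MR}. The definition of $\alpha_n$ and an identity of Euler give
$$\sum_n\alpha_nt^n=\prod_S\sum_{u\geq0}\frac{t^{u\dim S}}{(1-Q_S)\cdots(1-Q_S^u)}=\prod_S\exp\sum_{i\geq1}\frac{t^{i\dim S}}{i(1-Q_S^i)}.$$
Let $s_{n,e}$ count the simple modules of dimension $ne$ with $Q_S=q^e$. Galois descent gives $A_n(q^l)=\sum_{e\mid l}e\,s_{n,e}$, whence the formula. By induction on $n$, the numbers $A_n(q)$ are rational, hence polynomial. The semisimple representations have generating series $\exp\sum_{l,n}A_n(q^l)t^{ln}/l$.
\end{proof}

For the torus, we have $\kappa=0$, $H(t)=\prod_i\frac{1-t^i}{1-qt^i}$ and $D_m(t)=\prod_{i\geq1}\alpha(q^{-m}t^i)$, where $\alpha(t)=\sum_n\alpha_nt^n$. Thus $\alpha(t)=\frac{1-qt}{1-t}$, and we recover the product formula of \cite{KR}:
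$$\sum_nq^{-n}R_{1,n}t^n=\prod_{i\geq1}\frac{(1-t^i)^2}{(1-qt^i)(1-q^{-1}t^i)}.$$
For any closed surface, Lemma \ref{rec} and (\ref{quot}) give
$$R_{m,2}=(q^{2m}-1)h_2-(q^m-1)\,q^\kappa h_1(h_1+1).$$
The Klein bottle has therefore $(q-1)(q^2+4q-3)$ right ideals of codimension two when $q$ is odd. The orientable surface of genus two has
\begin{equation}\label{genus2}
(q-1)^4(q^7+2q^6-2q^5+4q^4-2q^3-2q^2+q+1)
\end{equation}
of them, and $A_2(q)=(q-1)^4(q^6+q^4-5q^2)$.

\section{Matrices of finite order}

From now on, $q$ runs through the prime powers in a fixed residue class modulo $N$, and $p$ is the characteristic. If $p$ divides $N$, it is determined by the class. Hence the factorizations $N_j=N_j'r_j$, with $N_j'$ prime to $p$ and $r_j$ a power of $p$, do not depend on $q$.

Let $\Omega$ be the group of $N$-th roots of unity in $\overline k$. Choosing a generator identifies $\Omega$, together with the action of Frobenius, with an object independent of $q$. A conjugacy class $\tau$ of elements of order dividing $N$ in $G_n$ is described by one partition for each Frobenius orbit in $\Omega$. These classes are thus indexed independently of $q$, and their sizes are rational.

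The next lemma is a consequence of Green's character table. Explicit formulas for semisimple classes are given by Scognamiglio \cite{Sc}.

\begin{lemma}\label{green}
For such classes $\tau_1,\dots,\tau_s$, the number of solutions of
$$[A_1,B_1]\cdots[A_\gamma,B_\gamma]X_1\cdots X_s=1$$
with $A_l,B_l\in G_n$ and $X_j\in\tau_j$ is rational in $q$.
\end{lemma}

\begin{proof}
By Frobenius' formula, this number is
\begin{equation}\label{frob}
|G_n|^{2\gamma-1}\sum_\chi\chi(1)^{2-2\gamma-s}\prod_j|\tau_j|\,\chi(\tau_j).
\end{equation}
Choose $\xi_\varphi$ in each orbit $\varphi$ of Section \ref{surf}. Up to a sign, which cancels in (\ref{frob}), the character indexed by $(\lambda(\varphi))$ is \cite{Gr,LS}
$$\sum_\rho\ \prod_\varphi\frac{\chi^{\lambda(\varphi)}(\rho(\varphi))}{z_{\rho(\varphi)}}\cdot R_{T_\rho}^{\theta_\rho}.$$
Here $\rho(\varphi)$ runs through the partitions of $|\lambda(\varphi)|$, and $\chi^\lambda$ and $z_\rho$ are the characters and centralizer orders of symmetric groups. The torus $T_\rho$ has a factor $\F^*_{q^{|\varphi|a}}$ for each part $a$ of $\rho(\varphi)$, and on this factor $\theta_\rho$ is $\xi_\varphi$ composed with the norm.

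The value of the Deligne--Lusztig character $R_T^\theta$ on $\tau$ is a sum over the elements $z\in T$ conjugate to the semisimple part of $\tau$. Each term is $\theta(z)$ times a product of Green polynomials in powers of $q$, determined by $T$, $z$ and $\tau$ \cite[Theorem 4.2]{DL}. All coordinates of such a $z$ lie in $\Omega$.

Put $\Omega_d=\Omega\cap\F_{q^d}$. These groups and the norm maps between them do not depend on $q$. Define the \emph{colour} of an orbit $\varphi$ of size $d$ as the pair formed by $d$ and the set of restrictions to $\Omega_d$ of the elements of $\varphi$. By the above and by (\ref{deg}), each term of (\ref{frob}) is a rational function of $q$ which depends only on the multiset of pairs (colour of $\varphi$, $\lambda(\varphi)$) with $\lambda(\varphi)$ nonempty. There are finitely many such multisets. It suffices therefore to show that the number of orbits of a given colour is a polynomial in $q$.

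Fix a character $\eta$ of $\Omega_d$, let $e$ divide $d$, and let $\Omega'$ be the image of $\Omega_d$ under the norm to $\F_{q^e}$. The number of characters of $\F_{q^e}^*$ inducing $\eta$ is $(q^e-1)/|\Omega'|$ if $\eta$ factors through $\Omega'$, and is zero otherwise. M\"obius inversion over $e$ ends the proof.
\end{proof}

\section{An auxiliary algebra}\label{aux}

Suppose that $\beta=0$ in (\ref{pres}). We construct an algebra $\Lambda$ satisfying (\ref{dual}) whose modules carry representations of $\Gamma$. It is a version, invariant under Frobenius, of the multiplicative preprojective algebra of a star-shaped quiver. Lemma \ref{ext} is modelled on the corresponding formula in \cite{CS}.

Let $C_j$ be a cyclic group of order $N'_j$ with generator $c_j$. The algebra $k[C_j]$ is semisimple. We define $\Lambda$ by declaring that a module $M$ consists of the following data:
\begin{itemize}
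\item a vector space $M_0$ with automorphisms $A_l,B_l$ for $1\leq l\leq\gamma$;
\item for each $j$, a \emph{leg} of $C_j$-modules $M_{j,0},\dots,M_{j,r_j-1}$, with $M_{j,r_j}=0$, and $C_j$-linear maps $f_{j,i}:M_{j,i-1}\to M_{j,i}$ and $f^*_{j,i}:M_{j,i}\to M_{j,i-1}$;
\item for each $j$, a linear isomorphism $\iota_j:M_{j,0}\to M_0$.
\end{itemize}
With $\nu_j=f_{j,1}^*f_{j,1}$ and $X_j=\iota_jc_j(1+\nu_j)\iota_j^{-1}$, the relations are
\begin{equation}\label{rel}
[A_1,B_1]\cdots[A_\gamma,B_\gamma]X_1\cdots X_s=1,\qquad f^*_{j,i+1}f_{j,i+1}-f_{j,i}f^*_{j,i}=0\quad(1\leq i<r_j).
\end{equation}
We usually identify $M_{j,0}$ with $M_0$, and omit $j$ when working in one leg. The relations give $\nu^i=f_1^*\cdots f_i^*f_i\cdots f_1$, hence $\nu^r=0$. Thus $X_j^{N_j}=1$, and $M_0$ is a $\Gamma$-module. The factors $c_j$ and $1+\nu_j$ are the semisimple and unipotent parts of $X_j$, so they are powers of $X_j$.

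The type of $M$ consists of $\dim M_0$ and the multiplicities of the simple $C_j$-modules in all $M_{j,i}$. These simple modules correspond to Frobenius orbits in $\Omega$, so the set of types is independent of $q$.

\begin{lemma}\label{ext}
The algebra $\Lambda$ satisfies (\ref{dual}), with $V^\omega=V$ and a bilinear form independent of $q$.
\end{lemma}

\begin{proof}
Put $\mathcal W=\Hom_k(V_0,M_0)$. In an extension of $V$ by $M$, we split the central space linearly and the legs $C_j$-linearly. Each structure map $G$ becomes block triangular, with an off-diagonal block $\dot G$ going from $V$ to $M$. We obtain a complex $K^0\to K^1\to K^2$ as follows:
\begin{itemize}
\item $K^0=\mathcal W\oplus\bigoplus_{j,\,i\geq0}\Hom_{C_j}(V_{j,i},M_{j,i})$ is the space of changes of splitting;
\item $K^1$ is the space of all blocks $\dot A_l,\dot B_l,\dot\iota_j$ (linear) and $\dot f_{j,i},\dot f^*_{j,i}$ ($C_j$-linear);
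\item $K^2=\mathcal W\oplus\bigoplus_{j,\,i\geq1}\Hom_{C_j}(V_{j,i},M_{j,i})$ receives the off-diagonal blocks of the left sides of (\ref{rel}).
\end{itemize}
Its cohomology groups in degrees $0$ and $1$ are $\Hom(V,M)$ and $\Ext^1(V,M)$. The number $\dim K^1-\dim K^0-\dim K^2$ is a bilinear function of the two types, independent of $q$, which we take as our form. It remains to identify with $\Hom(M,V)$ the space of linear forms on $K^2$ which vanish on the image of $K^1$.

Through the trace, a linear form on $K^2$ is a linear map $\psi:M_0\to V_0$ together with $C_j$-linear maps $\psi_{j,i}:M_{j,i}\to V_{j,i}$ for $i\geq1$. For an invertible block triangular $G$ on $M_0\oplus V_0$, put $z(G)=\dot GG^{-1}\in\mathcal W$. Then $z(GG')=z(G)+G\cdot z(G')$, where $G$ acts on $\mathcal W$ by conjugation. Note that $\psi$ vanishes on $(1-G)\cdot\mathcal W$ exactly when $\psi$ commutes with $G$.

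Write the first relation of (\ref{rel}) as $G^{(1)}\cdots G^{(\gamma+s)}=1$, where each factor is a commutator or an $X_j$. Its contribution is $\sum_l\tr(\psi^{(l)}z(G^{(l)}))$, where $\psi^{(1)}=\psi$ and $\psi^{(l+1)}=(G^{(l)})^{-1}\psi^{(l)}G^{(l)}$. Different factors involve different variables. We examine them from left to right. The vanishing condition will force $\psi^{(l)}$ to commute with $G^{(l)}$, so that inductively $\psi^{(l)}=\psi$.

For $G=ABA^{-1}B^{-1}$, we have
$$z(G)=(1-ABA^{-1})\cdot z(A)+(1-GA^{-1})A\cdot z(B).$$
The condition is that $\psi$ commutes with $ABA^{-1}$ and $GA^{-1}$. These two elements generate the same group as $A$ and $B$.

For $G=X_j$, we have $z(X)=(1-X)\cdot\dot\iota+c\,\dot\nu X^{-1}$. Varying $\dot\iota$ shows that $\psi$ must commute with $X$, hence with $c$ and $\nu$. Put $\psi_0=(1+\nu)^{-1}\psi$. The remaining terms for this leg, including those of the second relations of (\ref{rel}), add up to
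$$\sum_{i=1}^{r-1}\tr\left(\psi_{i-1}(f_i^*\dot f_i+\dot f_i^*f_i)\right)-\tr\left(\psi_i(f_i\dot f_i^*+\dot f_if_i^*)\right).$$
This vanishes identically if and only if $\psi_{i-1}f_i^*=f_i^*\psi_i$ and $f_i\psi_{i-1}=\psi_if_i$ for all $i$. The maps $1+f_{i+1}^*f_{i+1}$ form an automorphism of the leg of $V$. Composing the $\psi_i$ with it, we get a morphism of legs which extends $\psi$.

All these steps can be reversed. The linear forms in question are thus in linear bijection with the homomorphisms $M\to V$.
\end{proof}

\begin{lemma}\label{stack}
The numbers $h_d$ of $\Lambda$ are rational in $q$.
\end{lemma}

\begin{proof}
We sort modules by the classes $\tau_j$ of the $X_j$. By Lemma \ref{green}, it suffices to treat one leg. We fix $c$, $\nu$ and the $C_j$-modules $M_{j,i}$, whose automorphism groups have rational orders, and we count the maps $f_i,f_i^*$ which satisfy the relations and $f_1^*f_1=\nu$.

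Splitting into isotypic components reduces this to a problem on vector spaces over an extension $\F_Q$ of $k$ of fixed degree. Moving along the leg, we need only the following fact. Given a nilpotent map $\nu$ and a Jordan type $\lambda$, the number of pairs $(f,f^*)$ with $f^*f=\nu$ and $ff^*$ nilpotent of type $\lambda$ is rational in $Q$.

Such pairs are nilpotent representations of the oriented cycle of length two. These are direct sums of uniserial representations. Their classification, the Jordan types of the two products and the dimensions of their endomorphism algebras do not depend on the field, and the orders of their automorphism groups are polynomials in $Q$. Each isomorphism class contains thus a rational number of pairs. We add these numbers over the relevant classes and divide by the size of the conjugacy class of $\nu$.
\end{proof}

\section{Proof of Theorem \ref{fuchs}}

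In both cases below, it is enough to prove that $R_{m,n}$ is rational.

\subsection{The case $\beta\geq1$}
Here $\Gamma$ is the free product of the cyclic groups $\langle x_j\rangle$ and of a free group of rank $g=2\gamma+\beta-1$. Let $R(\tau)$ count the submodules of $k[\Gamma]^m$ such that each $x_j$ acts on the quotient with class $\tau_j\subset G_n$. The argument of Section \ref{tuples} gives
$$q^{mn}|G_n|^g\prod_j|\tau_j|=\sum_{i=0}^n\sum_{\tau'}\qb ni_q|G_i|\,R(\tau')\left(|G_{n-i}|\,q^{i(n-i)}\right)^g\prod_jE(\tau'_j,\tau_j).$$
Here $\tau'_j$ runs through the classes of $G_i$, and $E(\tau'_j,\tau_j)$ counts the extensions to an element of $\tau_j$ of a fixed element of $\tau'_j$ acting on a fixed subspace.

By double counting, $\qb ni_q|\tau_j'|\,E(\tau'_j,\tau_j)/|\tau_j|$ is the number of subspaces stable under a fixed element of $\tau_j$ on which this element has class $\tau'_j$. This number is a sum of products of Hall polynomials in powers of $q$ \cite[Chapter II]{Mac}. The terms with $i=n$ reduce to $|G_n|R(\tau)$. Thus $R(\tau)$ is rational by induction on $n$, and so is $R_{m,n}$.

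\subsection{The case $\beta=0$}
Let $\Lambda$ be the algebra of Section \ref{aux}, and let $\mathcal P$ be the projective module with $\Hom(\mathcal P,M)=M_0^m$. Let $\mathcal S$ be the finite set of simple modules which are concentrated at a single position $(j,i)$ with $i\geq1$. We put $\sigma_S(M)=\dim_{\End(S)}\Hom(S,M)$ for $S\in\mathcal S$. Denote by $Y(d,\sigma)$ the number of submodules $L\subset\mathcal P$ such that $\mathcal P/L$ has type $d$ and $\sigma(\mathcal P/L)=\sigma$.

We claim that $R_{m,n}$ is the sum of the $Y(d,0)$ over the types with $\dim M_0=n$. If $U$ is a $\Gamma$-submodule of $M_0$, then $U$ and the spaces $f_i\cdots f_1U$ form a submodule of $M$. Hence $w\in M_0^m$ generates $M$ if and only if it generates the $\Gamma$-module $M_0$ and all $f_i$ are surjective.

Moreover, $\sigma(M)=0$ means that $\ker f_i^*\cap\ker f_{i+1}=0$ for all $i\geq1$. Since $f_r=0$ and $f_{i+1}^*f_{i+1}=f_if_i^*$, descending induction shows that this is equivalent to the injectivity of all $f_i^*$.

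Under these conditions, $f_1^*\cdots f_i^*$ identifies the $i$-th space of a leg with $\nu^iM_0$, the map $f_i$ with $\nu$, and $f_i^*$ with the inclusion. Conversely, these formulas extend any $\Gamma$-module $M_0$ to a $\Lambda$-module. This proves the claim, and shows that the sum is over a finite set of types independent of $q$.

We prove now, by induction on $d$, that all $Y(d,\sigma)$ are rational. Let $U=\bigoplus_{S\in\mathcal S}S^{u_S}$ be nonzero, and put $d'=d-d(U)$. In the manner of Nakajima's Hecke correspondences \cite{N}, we count in two ways the pairs $L\subset L'\subset\mathcal P$ with $L'/L\simeq U$ and $d(\mathcal P/L)=d$.

Given $L$, there are $\prod_S\qb{\sigma_S(\mathcal P/L)}{u_S}_{Q_S}$ choices for $L'$. Given $L'$, put $M'=\mathcal P/L'$. Since $\mathcal P$ is projective and $\Hom(\mathcal P,S)=0$, we have $\Hom(M',S)=0$ and $\Hom(L',S)\simeq\Ext^1(M',S)$. By Lemma \ref{ext}, this space has dimension $\sigma_S(M')+\delta_S$ over $\End(S)$, where $\delta_S=\langle d',d(S)\rangle/\dim\End(S)$ is independent of $q$. We obtain
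$$\sum_\sigma Y(d,\sigma)\prod_S\qb{\sigma_S}{u_S}_{Q_S}=\sum_\sigma Y(d',\sigma)\prod_S\qb{\sigma_S+\delta_S}{u_S}_{Q_S}.$$
Terms with $d'\notin\mathbb N^I$ or $\sigma_S+\delta_S<0$ are zero.

For $u\neq0$, the right side is rational by induction. For $u=0$, the left side is the number (\ref{quot}), which is rational by Lemmas \ref{rec}, \ref{ext} and \ref{stack}. The possible values of $\sigma$ are bounded in terms of $d$. These left sides form thus a finite unitriangular system in the $Y(d,\sigma)$, with coefficients polynomial in $q$. Hence every $Y(d,\sigma)$ is rational.\hfill$\Box$

\section{Conclusion}

The link between ideals and subgroups, which holds for all free groups and for $\mathbb Z^2$, breaks down in genus two. The last factor of (\ref{genus2}) has negative coefficients. It takes the value $3$ at $q=1$, whereas the group has $15$ subgroups of index two. The cell decomposition of Theorem \ref{free} has therefore no direct analogue for closed surfaces.

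Two questions remain. We compared $d(H)$ with $\inv(\theta)$ only through generating series, and a bijection matching the two statistics for $g\geq3$ would be welcome. Also, the proof of Theorem \ref{fuchs} computes the polynomials recursively, but we have no formula for them as compact as that of Theorem \ref{closed}.

\end{document}
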